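\documentclass[oneside,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{conj}{Conjecture}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\newcommand{\mc}{\mathcal}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}

\begin{document}

\title[The splitting conjecture to order]{A short proof of the splitting conjecture to order for the Riemann zeta function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Heap proved on the Riemann hypothesis that the moments in the hybrid model of Gonek--Hughes--Keating split up to a bounded factor. We give a short proof which treats the three moments involved simultaneously and assumes no bounds for the moments of zeta. For the $2k$th moment it allows the primes in the Euler product to run up to $(\log T)^{2+\pi/k-\epsilon}$, which extends Heap's range.
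\end{abstract}

\maketitle

\section{Introduction}

A conjecture of Keating--Snaith \cite{KS} predicts that
\[
\frac1T\int_T^{2T}|\zeta(\tfrac12+it)|^{2k}dt\sim C_k(\log T)^{k^2},
\]
where $C_k$ is the product of an arithmetic factor and a factor from random matrix theory. On the Riemann hypothesis (RH) the order of magnitude is known for every $k>0$. The lower bound is due to Ramachandra \cite{Ra} and Heath-Brown \cite{HB}, and is now unconditional \cite{HS}. The upper bound is due to Harper \cite{Ha}, who refined a method of Soundararajan \cite{S}; another proof was recently given by Arguin--Bailey--Roberts \cite{ABR}.

To explain the two factors in $C_k$, Gonek--Hughes--Keating \cite{GHK} introduced the partial Euler and Hadamard products
\[
P_X(s)=\exp\bigg(\sum_{2\leqs n\leqs X}\frac{\Lambda(n)}{n^s\log n}\bigg),
\qquad
Z_X(s)=\exp\bigg(-\sum_\rho U((s-\rho)\log X)\bigg).
\]
Here $\rho$ runs over the non-trivial zeros and $U(z)=\int_0^\infty u(x)E_1(z\log x)dx$, where $E_1$ is the exponential integral and $u\geqs0$ is a smooth bump of mass one on $[e^{1-1/X},e]$. By Theorem 1 of \cite{GHK}, for $X,t\geqs2$ we have
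\begin{equation}\label{hybrid}
\zeta(\tfrac12+it)=P_X(\tfrac12+it)Z_X(\tfrac12+it)\Big(1+O\Big(\frac{X^3}{t\log X}+\frac{\log X}{X^{1/2}}\Big)\Big).
\end{equation}
The moments of $P_X$ supply the arithmetic factor, and those of $Z_X$ are expected to supply the other. The model is completed by the following independence hypothesis.

\begin{conj}[Splitting conjecture, \cite{GHK}]
Fix $k>-1/2$ and $\epsilon>0$. If $X,T\to\infty$ and $X\ll(\log T)^{2-\epsilon}$, then the mean of $|P_XZ_X(\frac12+it)|^{2k}$ over $[T,2T]$ is asymptotic to the product of the means of $|P_X(\frac12+it)|^{2k}$ and $|Z_X(\frac12+it)|^{2k}$.
\end{conj}

The main theorem of Heap \cite[Theorem 1]{He} states that on RH the two quantities have the same order, for every $k>0$ and $X\leqs(\log T)^{\theta_k-\epsilon}$ with $\theta_k=2\sqrt{1+1/(2k)}$. Our purpose is to give a short proof of this. Since $\theta_k\leqs2+1/(2k)$, it is contained in the following.

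\begin{thm}\label{main thm}
Assume RH and fix $k,\epsilon>0$. If $X,T\to\infty$ with $X\leqs(\log T)^{2+\pi/k-\epsilon}$, then
\begin{multline*}
\frac1T\int_T^{2T}|P_X(\tfrac12+it)Z_X(\tfrac12+it)|^{2k}dt\\
\asymp
\frac1T\int_T^{2T}|P_X(\tfrac12+it)|^{2k}dt\cdot\frac1T\int_T^{2T}|Z_X(\tfrac12+it)|^{2k}dt.
\end{multline*}
\end{thm}

In \cite{He} the three integrals are handled separately. The first is quoted from \cite{Ha,HS}, and the second is evaluated through a Dirichlet polynomial approximation. For the third, Harper's argument is rerun with this polynomial as a twist. The matching lower bound adapts \cite{HS}, with separate cases for $k\leqs1$ and $k\geqs1$ and an appeal to the twisted second moment of zeta. (That paper also contains asymptotic and unconditional results, which we do not consider.) We obtain all three integrals from one estimate.

\begin{prop}\label{joint prop}
Assume RH. Fix $a\in\mathbb R$, $b\geqs0$ and $\theta>2$ with $|a-b|(\theta-2)<\pi$. Then for large $T$, uniformly in $2\leqs X\leqs(\log T)^\theta$,
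\[
\frac1T\int_T^{2T}|\zeta(\tfrac12+it)|^{2b}|P_X(\tfrac12+it)|^{2(a-b)}dt
\asymp(\log X)^{a^2}\Big(\frac{\log T}{\log X}\Big)^{b^2}.
\]
\end{prop}

To deduce Theorem \ref{main thm}, fix $\theta$ with $\max(2,2+\pi/k-\epsilon)<\theta<2+\pi/k$ and take $(a,b)=(k,k)$, $(k,0)$ and $(0,k)$. The error in \eqref{hybrid} is $o(1)$, so the three means in the theorem have orders $(\log T)^{k^2}$, $(\log X)^{k^2}$ and $(\log T/\log X)^{k^2}$ respectively, as required.

Our upper bound follows the strategy of Harper \cite{Ha} and Radziwi\l\l--Soundararajan \cite{RS}. One cuts Soundararajan's prime sum into pieces, stops at the first piece which is large, and truncates the exponentials of the earlier ones as in Radziwi\l\l\ \cite{R}. Two changes remove nearly all the computation. First, our pieces are the differences of Soundararajan's sums at successive lengths, so there is a single sequence of them in place of a doubly indexed family. They share primes, but after the first they have non-negative coefficients, and this serves in place of independence. Second, every polynomial that arises is majorised coefficientwise by the exponential of a prime sum. Its mean square is then bounded by a Dirichlet series form of the first Lebedev--Milin inequality. Prime squares need no separate treatment, and no preliminary moment bound is needed. In particular Harper's theorem is not an input: it is the upper bound in the case $a=b$.

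For the lower bound we use the fact, exploited in \cite{Ra,HB}, that on RH real powers of zeta are holomorphic to the right of the critical line. One contour shift and the Cauchy--Schwarz inequality, in the manner of Conrey--Ghosh \cite{CG}, then deal with all exponents at once.

The range of $X$ is decided by the set on which the first piece is large. As in \cite{He}, we bound its measure by a high moment and the integrand by a pointwise estimate for $\log P_X$. The estimate we use is the following.

\begin{thm}\label{prime thm}
Assume RH and fix $\theta>2$. As $T\to\infty$, uniformly for $\sigma\geqs1/2$, $t\in[T,2T]$ and $2\leqs X\leqs(\log T)^\theta$,
\[
\bigg|\sum_{2\leqs n\leqs X}\frac{\Lambda(n)}{n^{\sigma+it}\log n}\bigg|
\leqs\Big(\frac{\theta-2}{2\pi\theta}+o(1)\Big)\log T.
\]
\end{thm}

At $\sigma=1/2$ and $X=(\log T)^\theta$, Theorem 3 of \cite{He} bounds the real part with the larger constant $(\theta-2)/4$. It does so by means of a convolution formula involving $S(t)$ and the bound for $S(t)$ of Carneiro--Chandee--Milinovich \cite{CCM}. We only take absolute values in the explicit formula.

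Besides \eqref{hybrid} and Soundararajan's inequality (Lemma \ref{sound lem}), we quote only textbook results. Section \ref{prime sec} contains the proof of Theorem \ref{prime thm}, and section \ref{tools sec} the mean value lemma. The two halves of Proposition \ref{joint prop} are proved in sections \ref{upper sec} and \ref{lower sec}. Throughout, $L=\log T$ is large and implied constants depend at most on $a,b,\theta$.

\section{The size of the Euler product: Proof of Theorem \ref{prime thm}}\label{prime sec}

By Abel's inequality, the sum is bounded in modulus by the largest of the partial sums at $\sigma=1/2$. So we may take $\sigma=1/2$. Chebyshev's bound gives
\begin{equation}\label{cheb}
\sum_{2\leqs n\leqs L^2}\frac{\Lambda(n)}{n^{1/2}\log n}\ll\frac L{\log L},
\end{equation}
so we may also suppose that $L^2<X\leqs L^\theta$. Put
\[
\alpha=2\log L,\qquad\beta=\log X,\qquad H=\frac{X^{1/2}\log L}{L}.
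\]
Let $\phi$ be the continuous function which equals $1/v$ for $v\in[\alpha,\beta]$, is linear on $[\alpha-1,\alpha]$ and on $[\beta,\beta+1/H]$, and vanishes elsewhere. There are $O(X/H)$ integers in $(X,Xe^{1/H}]$, and $X^{1/2}/H=L/\log L$. Together with \eqref{cheb} this gives
\begin{equation}\label{smoothing}
\sum_{2\leqs n\leqs X}\frac{\Lambda(n)}{n^{1/2+it}\log n}
=\sum_n\frac{\Lambda(n)\phi(\log n)}{n^{1/2+it}}+O\Big(\frac L{\log L}\Big).
\end{equation}

The explicit formula \cite[Chapter 17]{Da} states that for $x>2$ not a prime power,
\[
\sum_{n\leqs x}\Lambda(n)=x-\sum_\rho\frac{x^\rho}\rho-\log2\pi-\tfrac12\log(1-x^{-2}),
\]
where the symmetric partial sums over $\rho=\frac12+i\gamma$ converge boundedly on bounded intervals. We integrate this against minus the derivative of $\phi(\log x)x^{-1/2-it}$. On writing $\widehat\phi(y)=\int\phi(v)e^{iyv}dv$, the sum on the right of \eqref{smoothing} becomes
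\begin{equation}\label{explicit}
-\sum_\gamma\widehat\phi(\gamma-t)+\int\phi(v)e^{(1/2-it)v}dv-\int\frac{\phi(v)e^{-(1/2+it)v}}{e^{2v}-1}dv.
\end{equation}
The first integral is $\ll X^{1/2}/T$ by partial integration, and the second is trivially $O(1)$.

Now $\int\phi\ll1$ since $\beta/\alpha\leqs\theta/2$. The derivative $\phi'$ is the sum of the function equal to $-H/\beta$ on $(\beta,\beta+1/H)$ and a compactly supported function of total variation $O(1/\alpha)$. Partial integration therefore gives, for some $B=B(\theta)$ and all $y>0$,
\[
|\widehat\phi(\pm y)|\leqs h(y):=\min\bigg(B,\ \frac{\min(1,2H/y)}{y\log X}+\frac B{y^2\log L}\bigg).
\]
The function $h$ is non-increasing. Splitting its integral at $y_0=(\log L)^{-1/2}$, we get
\begin{equation}\label{h int}
\int_0^\infty h(y)dy\leqs2By_0+\frac{\log(2H/y_0)+1}{\log X}
=\frac12-\frac{\log L}{\log X}+o(1)\leqs\frac{\theta-2}{2\theta}+o(1).
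\end{equation}

By Littlewood's form of the Riemann--von Mangoldt formula on RH \cite[Theorems 9.3 and 14.13]{T}, the number of ordinates in $(0,x]$ is $\frac x{2\pi}\log\frac x{2\pi e}+O(\log x/\log\log x)$ for large $x$. Hence the zeros with $|\gamma-t|>T$ contribute $\ll HL/T=o(1)$ to \eqref{explicit}, and
\[
\#\{\gamma:|\gamma-t|\leqs y\}\leqs\frac{yL}\pi+O\Big(\frac L{\log L}\Big)\qquad(0\leqs y\leqs T).
\]
Since $h$ is bounded and non-increasing, partial summation gives
\[
\sum_{|\gamma-t|\leqs T}|\widehat\phi(\gamma-t)|\leqs\frac L\pi\int_0^\infty h(y)dy+O\Big(\frac L{\log L}\Big).
\]
The theorem now follows from \eqref{h int}. \qed

\section{Preliminary tools}\label{tools sec}

From now on we assume the hypotheses of Proposition \ref{joint prop} and write
\[
F(s)=\zeta(s)^bP_X(s)^{a-b},\qquad\mc M=(\log X)^{a^2}\Big(\frac L{\log X}\Big)^{b^2}.
\]
We must show that the mean square of $F(\frac12+it)$ is $\asymp\mc M$. On RH, the branch of $F$ given by the Euler product is holomorphic for $\sigma>1/2$, $t>0$. It extends continuously to $\sigma=1/2$, taking the value $0$ at the zeros of $\zeta$ if $b>0$. RH also implies the Lindel\"of bound $|\zeta(s)|\leqs T^{o(1)}$ for $\sigma\geqs1/2$, $t\in[T,2T]$ \cite[\S14.2]{T}. Since $|a-b|(\theta-2)<\pi$, Theorem \ref{prime thm} gives a fixed $\delta>0$ such that
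\begin{equation}\label{sup}
|F(\sigma+it)|^2\leqs T^{1/\theta-\delta}\qquad(\sigma\geqs\tfrac12,\ T\leqs t\leqs2T).
\end{equation}

We use the Montgomery--Vaughan mean value theorem \cite{MV} in the form
\begin{equation}\label{MVT}
\frac1T\int_T^{2T}\Big|\sum_{n\leqs T}\frac{z_n}{n^{1/2+it}}\Big|^2dt\ll\sum_{n\leqs T}\frac{|z_n|^2}n\qquad(z_n\in\mathbb C).
\end{equation}
Write $\sum z_nn^{-s}\prec\sum z_n'n^{-s}$ if $|z_n|\leqs z_n'$ for every $n$. This relation is preserved by sums and products. For a finitely supported real sequence $c$, put
\[
D_c(s)=\sum_{n\geqs2}\frac{c(n)\Lambda(n)}{n^s\log n},\qquad
\|c\|^2=\sum_{n\geqs2}\frac{c(n)^2\Lambda(n)}{n\log n}.
\]
The proof of the next lemma is that of the first Lebedev--Milin inequality \cite[\S5.1]{Du}, transposed from power series to Dirichlet series.

\begin{lem}\label{mean lem}
Let $c\geqs0$ be finitely supported, and let $A$ be a Dirichlet polynomial of length at most $T$ with $A\prec\exp D_c$. Then, with an absolute implied constant,
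\[
\frac1T\int_T^{2T}|A(\tfrac12+it)|^2dt\ll\exp(\|c\|^2).
\]
\end{lem}

\begin{proof}
Write $\exp D_c(s)=\sum g_c(n)n^{-s}$. Then $g_c(1)=1$, and differentiation gives
\[
g_c(n)\log n=\sum_{d\mid n,\ d>1}\Lambda(d)c(d)g_c(n/d).
\]
Since $\sum_{d\mid n}\Lambda(d)=\log n$, the Cauchy--Schwarz inequality yields
\[
g_c(n)^2\log n\leqs\sum_{d\mid n,\ d>1}\Lambda(d)c(d)^2g_c(n/d)^2.
\]
By induction $g_c(n)^2\leqs g_{c^2}(n)$. Thus $\sum g_c(n)^2/n\leqs\exp D_{c^2}(1)=\exp(\|c\|^2)$, and we conclude by \eqref{MVT}.
\end{proof}

Lastly, for $|z|\leqs V$ we have
\begin{equation}\label{trunc}
\Big|e^z-\sum_{0\leqs r\leqs5V}\frac{z^r}{r!}\Big|\leqs e^{-5V}\sum_{r\geqs0}\frac{(eV)^r}{r!}\leqs e^{-2V}\leqs e^{-V}|e^z|.
\end{equation}

\section{The upper bound of Proposition \ref{joint prop}}\label{upper sec}

In this section, functions of $s$ inside absolute values are evaluated at $s=\frac12+it$.

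\subsection{A telescoping bound for $F$}
The following is the main Proposition of Soundararajan \cite{S}, with the parameter $\lambda$ there equal to $1$.

\begin{lem}[\cite{S}]\label{sound lem}
Assume RH and let $w(v)=e^{-v}\max(1-v,0)$. For large $T$, $t\in[T,2T]$ and $2\leqs x\leqs T^2$,
\[
\log|\zeta(\tfrac12+it)|\leqs\Re\sum_{2\leqs n\leqs x}\frac{\Lambda(n)}{n^{1/2+it}\log n}\,w\Big(\frac{\log n}{\log x}\Big)+\frac{\log T}{\log x}+O(1).
\]
\end{lem}

We apply it at the lengths $x_j=X^{2^j}$. Set $L_j=L/\log x_j$, let $J$ be the largest integer with $L_J\geqs2^{30}$, and for $0\leqs j\leqs J$ put
\[
V_j=\frac{L_j}{(\log L_j)^2},\qquad w_j(n)=w\Big(\frac{\log n}{\log x_j}\Big).
\]
Thus $L_{j-1}=2L_j$ and $L_J<2^{31}$. Also $V_j\geqs L_j^{2/3}$, because $L_j\geqs2^{30}$. Define
\[
c_0=bw_0+(a-b)\mathbf 1_{[1,X]},\qquad c_j=b(w_j-w_{j-1})\quad(1\leqs j\leqs J),
\]
and let $\mc P_j=D_{c_j}$, a Dirichlet polynomial of length at most $x_j$. Then
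$\mc P_0+\dots+\mc P_j=bD_{w_j}+(a-b)\log P_X$. Since $b\geqs0$, Lemma \ref{sound lem} gives
\begin{equation}\label{F bound}
|F|\ll e^{bL_j}\,|\exp(\mc P_0+\dots+\mc P_j)|\qquad(0\leqs j\leqs J).
\end{equation}

\begin{lem}\label{norm lem}
Let $c^*=|c_0|+\dots+|c_J|$. Then $\|c^*\|^2\leqs\log\mc M+O(1)$, and
\[
\|c^*+\lambda c_j\|^2\leqs\log\mc M+O(\lambda^2)\qquad(1\leqs j\leqs J,\ \lambda\geqs1).
\]
\end{lem}

\begin{proof}
On $[0,\infty)$ the function $w$ is non-increasing, with $w(0)=1$ and $w(v)\geqs1-2v$. So for $j\geqs1$ and $n\leqs x_j$ we have
\begin{equation}\label{cj}
0\leqs c_j(n)\leqs b(1-w_{j-1}(n))\leqs4b\frac{\log n}{\log x_j}.
\end{equation}
In particular the sum defining $c^*$ telescopes to $|c_0|+b(w_J-w_0)$. For $n\leqs X$ we have $c_0(n)=a-b(1-w_0(n))$, and hence
\[
c^*(n)\leqs|a|+2b(1-w_0(n))\leqs|a|+4b\frac{\log n}{\log X}.
\]
For $n>X$ we have $c^*(n)=bw_J(n)\leqs b$, and this vanishes when $n>T$. The first claim now follows from Mertens' estimates
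\[
\sum_{2\leqs n\leqs x}\frac{\Lambda(n)}{n\log n}=\log\log x+O(1),\qquad\sum_{n\leqs x}\frac{\Lambda(n)}n\ll\log x.
\]
Since $c^*$ and $c_j$ are bounded, \eqref{cj} gives
\[
\|c^*+\lambda c_j\|^2-\|c^*\|^2\ll\frac{\lambda^2}{\log x_j}\sum_{n\leqs x_j}\frac{\Lambda(n)}n\ll\lambda^2.\qedhere
\]
\end{proof}

For $0\leqs j\leqs J$, let $\mc S_j$ be the set of $t\in[T,2T]$ for which $j$ is the least index with $|\mc P_j|>V_j$. Let $\mc S_{J+1}$ be the rest of $[T,2T]$.

\subsection{The set $\mc S_0$}
Take $m=\lfloor L_0\rfloor$ and $\lambda=(L_0/\log L)^{1/2}$. The polynomial $A=(\lambda\mc P_0)^m/m!$ has length at most $X^m\leqs T$, and $A\prec\exp D_{\lambda|c_0|}$. As $c_0$ is bounded and supported on $[1,X]$, we have $\|c_0\|^2\ll\log L$. So by Lemma \ref{mean lem} the mean square of $A$ is at most $e^{O(L_0)}$.

On $\mc S_0$ we have $|A|\geqs(\lambda V_0/m)^m$. Moreover $\lambda V_0/m=L^{1/2+o(1)}$, since $L/(\theta\log L)\leqs L_0\leqs L/\log2$. Therefore
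\[
\frac1T\operatorname{meas}(\mc S_0)\leqs\exp\big(-(1+o(1))L_0\log L\big)\leqs T^{-1/\theta+o(1)}.
\]
By \eqref{sup}, the set $\mc S_0$ contributes at most $T^{-\delta+o(1)}\ll\mc M$ to the mean square of $F$.

\subsection{The remaining sets}
For $1\leqs j\leqs J+1$ put
\[
\mc N_j=\prod_{0\leqs l<j}\ \sum_{0\leqs r\leqs5V_l}\frac{\mc P_l^{\,r}}{r!}.
\]
Then $\mc N_j\prec\exp D_{c^*}$. Its length is at most $\prod_lx_l^{5V_l}\leqs T^{1/2}$, because
\[
\sum_{l=0}^J\frac{5V_l}{L_l}=\sum_{l=0}^J\frac5{(\log L_l)^2}\leqs\sum_{r\geqs30}\frac5{(r\log2)^2}<\frac12.
\]
On $\mc S_j$ we have $|\mc P_l|\leqs V_l$ for every $l<j$. We apply \eqref{F bound} with index $j-1$, and then \eqref{trunc} to each factor. Since $\prod_l(1-e^{-V_l})\gg1$, this gives
\begin{equation}\label{F N}
|F|\ll e^{bL_{j-1}}|\mc N_j|\qquad(t\in\mc S_j).
\end{equation}
When $j=J+1$ the exponential factor is bounded, so $\mc S_{J+1}$ contributes $\ll\mc M$ by Lemmas \ref{mean lem} and \ref{norm lem}.

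When $1\leqs j\leqs J$, take $m=\lfloor L_j/2\rfloor$, $\lambda=L_j^{1/2}$ and
\[
A=\mc N_j\,\frac{(\lambda\mc P_j)^m}{m!}\prec\exp D_{c^*+\lambda c_j}.
\]
This has length at most $T^{1/2}x_j^m\leqs T$, so by the same two lemmas its mean square is at most $\mc Me^{O(L_j)}$. On $\mc S_j$ we have
\[
\frac{|\lambda\mc P_j|^m}{m!}\geqs\Big(\frac{\lambda V_j}m\Big)^m\geqs L_j^{m/6}\geqs L_j^{L_j/18},
\]
and so $|\mc N_j|^2\leqs L_j^{-L_j/9}|A|^2$ there. Inserting this in \eqref{F N}, we obtain
\[
\frac1T\int_{\mc S_j}|F|^2dt\leqs\mc M\exp\Big(O(L_j)-\tfrac19L_j\log L_j\Big)\ll\frac{\mc M}{L_j}.
\]
Since $\sum_{j\leqs J}1/L_j<1$, summing over $j$ completes the proof of the upper bound. \qed

\section{The lower bound of Proposition \ref{joint prop}}\label{lower sec}

For $\sigma>1$ write $F(s)=\sum f(n)n^{-s}$. The function $f$ is real and multiplicative, with $f(p)=a$ for $p\leqs X$ and $f(p)=b$ for $p>X$. Also $F\prec\zeta^{|a|+b}$, so that $\sum|f(n)|n^{-2}\ll1$. Put
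\[
N=T^{1/10},\qquad G(s)=\sum_{n\leqs N}\frac{f(n)}{n^s},\qquad\Sigma=\sum_{n\leqs N}\frac{f(n)^2}n\geqs1,
\]
and consider
\[
I=\frac1T\int_T^{2T}F(\tfrac12+it)\overline{G(\tfrac12+it)}\,dt=\frac1{iT}\int_{1/2+iT}^{1/2+2iT}F(s)G(1-s)\,ds.
\]

We move the segment of integration to $\sigma=2$. This is permitted since $F$ is holomorphic inside the rectangle and continuous on its closure. On the horizontal sides $|F(s)|\leqs T^{1/4}$ by \eqref{sup}, and $|G(1-s)|\leqs\sum_{n\leqs N}n|f(n)|\ll N^3$. Hence
\[
I=\sum_{m\geqs1}\sum_{n\leqs N}\frac{f(m)}{m^2}\,nf(n)\cdot\frac1T\int_T^{2T}\Big(\frac nm\Big)^{it}dt+O(N^3T^{-3/4}).
\]
The terms with $m=n$ give $\Sigma$. The others have $|\log(n/m)|\gg1/N$ and contribute $\ll N^4/T$. Thus $I=\Sigma+o(1)$. By \eqref{MVT} the mean square of $G(\frac12+it)$ is $\ll\Sigma$, so the Cauchy--Schwarz inequality gives
\begin{equation}\label{bessel}
\frac1T\int_T^{2T}|F(\tfrac12+it)|^2dt\gg\frac{|I|^2}\Sigma\gg\Sigma.
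\end{equation}

To bound $\Sigma$ from below, let $y=N^\eta$ with $\eta>0$ fixed, so that $X\leqs y$ for large $T$. Give each squarefree integer $n$ composed of primes $p\leqs y$ the weight $f(n)^2/n$. By Mertens' estimates the total weight is
\[
\Pi=\prod_{p\leqs y}\Big(1+\frac{f(p)^2}p\Big)\asymp(\log X)^{a^2}\Big(\frac{\log y}{\log X}\Big)^{b^2},
\]
and the weighted average of $\log n$ is
\[
\sum_{p\leqs y}\frac{f(p)^2\log p}{p+f(p)^2}\ll\log y.
\]
We choose $\eta$ so small, in terms of $a$ and $b$, that this average is at most $\frac12\log N$. By Markov's inequality the integers $n\leqs N$ then carry at least half of the weight. Thus $\Sigma\geqs\Pi/2\gg\mc M$. With \eqref{bessel} this proves the lower bound, and so completes the proofs of Proposition \ref{joint prop} and Theorem \ref{main thm}. \qed

\end{document}
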